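\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sn}[1]{\mathbb{S}^{#1}}
\newcommand{\snh}[1]{\mathbb{S}^{#1}_{+}}
\newcommand{\rp}[1]{\mathbb{RP}^{#1}}

\begin{document}

\title{Spectral determinants by expanding a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulae of Cunha and Freitas for the determinant of the Laplacian on spheres, hemispheres and real projective spaces. The eigenvalues are products of two linear factors, and the identity $2AB=A^2+B^2-(A-B)^2$ splits the spectral zeta function into a part that is summed by Riemann zeta functions and a series whose terms vanish to second order at the origin. This series contributes through a single residue. The argument is the same in even and odd dimensions, and needs no recursion, infinite series of zeta values or pseudodifferential calculus.
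\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Minakshisundaram and Pleijel~\cite{MP} and of Ray and Singer~\cite{RS}, the determinant of the Laplacian on a compact Riemannian manifold $M$ has been defined through a zeta function. Let $\lambda_1\leq\lambda_2\leq\dots$ be the positive eigenvalues, with Dirichlet conditions if there is a boundary. One sets
\[
 \zeta_M(z)=\sum_{j=1}^{\infty}\lambda_j^{-z},\qquad \det(M)=e^{-\zeta_M'(0)},
\]
the derivative being that of the meromorphic continuation of the series.

Round spheres are the classical test case. They were studied by Voros~\cite{Voros} and Vardi~\cite{Vardi}, and formulae in arbitrary dimension were given by Dowker~\cite{Dow1,Dow2}, who also treated hemispheres, Quine and Choi~\cite{QC}, Kumagai~\cite{Kum} and Yamasaki~\cite{Yam}, among others; for projective spaces see Spreafico~\cite{Spr}. More recently, Cunha and Freitas~\cite{CF} expressed the determinants of spheres, hemispheres and real projective spaces in terms of Stirling numbers, central factorial numbers and derivatives of the Riemann zeta function $\zeta$. The aim of this paper is to prove their formulae more simply.

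The whole idea can be seen on $\sn{2}$, whose eigenvalues are $k(k+1)$ with multiplicity $2k+1$. Expanding a square gives
\[
 2\zeta_{\sn{2}}(z)=\sum_{k=1}^{\infty}(2k+1)\left[k^{-2z}+(k+1)^{-2z}\right]
 -\sum_{k=1}^{\infty}(2k+1)\left[k^{-z}-(k+1)^{-z}\right]^2 .
\]
The first sum is $4\zeta(2z-1)-1$. The general term of the second is $z^2k^{-2z}\left(2k^{-1}+O(k^{-2})\right)$, so near the origin its continuation is $2z^2\zeta(2z+1)+O(z^2)=z+O(z^2)$. Hence $\zeta_{\sn{2}}'(0)=4\zeta'(-1)-\frac12$.

The same steps work in every dimension. They lead to Lemma~\ref{lem:square}, which compares the determinant of a product of two linear factors with the product of their determinants. The difference of the logarithms is known as the multiplicative anomaly, and neither the factorization nor the value of the anomaly is new. They appear in~\cite{Dow1,QC} and in Dowker and Kirsten~\cite[Section~8]{DK}, where the result of~\cite{Dow2} for spheres is also displayed in terms of Stirling numbers. What we contribute is the derivation by expanding a square, which we have not found in the literature. It is suggested by the squared logarithm in Wodzicki's formula for the anomaly, applied to spheres by Cognola, Elizalde and Zerbini~\cite{CEZ}.

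Section~\ref{sec:spheres} contains the complete proof for spheres, followed by a comparison with the earlier ones. Hemispheres and real projective spaces are dealt with in Section~\ref{sec:other}.

\section{The argument: the case of spheres}\label{sec:spheres}

\subsection{Eigenvalues and three forms of their multiplicities}

Throughout, the dimension is $d+1$, $a=d/2$ and $\N=\{1,2,\dots\}$, and binomial coefficients are polynomials in their upper entry. The Stirling numbers $s(d,r)$ and the central factorial numbers $t(d,r)$, both of the first kind, are defined by
\[
 d!\binom{x}{d}=\sum_{r}s(d,r)x^r,\qquad x\prod_{l=1}^{d-1}(x-a+l)=\sum_{r}t(d,r)x^r,
\]
where the second polynomial is taken to be $1$ for $d=0$. Its roots are symmetric about the origin, so $t(d,r)=0$ when $d-r$ is odd.

For $d\geq1$ the positive eigenvalues of $\sn{d+1}$ are $k(k+d)$, $k\in\N$, with multiplicities~\cite{BGM}
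\[
 m(k)=\frac{2k+d}{d!}\prod_{l=1}^{d-1}(k+l)=\binom{k+d}{d}+\binom{k+d-1}{d}.
\]
Since $j\binom{j-1}{d}=(d+1)\binom{j}{d+1}$, we may write
\[
 p(j):=\binom{j}{d}+\binom{j-1}{d}=\sum_{r=0}^{d}c_rj^r,\qquad c_r=\frac{s(d,r)+s(d+1,r+1)}{d!}.
\]
These definitions and the rule $\binom{-k}{d}=(-1)^d\binom{k+d-1}{d}$ give $m$ in powers of $k+d$, of $k$ and of $x=k+a$:
\begin{equation}\label{eq:forms}
 m(k)=p(k+d)=(-1)^dp(-k),\qquad m(x-a)=\frac{2}{d!}\sum_{r}t(d,r)x^r .
\end{equation}
We also read off the values
\begin{equation}\label{eq:values}
 c_0=p(0)=(-1)^d,\qquad p(j)=0\ \text{ for } j=1,\dots,d-1,\qquad p(d)=1 .
\end{equation}

\subsection{Separating the two factors: expanding a square}

Recall that the Hurwitz zeta function $\zeta(w,b)=\sum_{l\geq0}(l+b)^{-w}$, $b>0$, extends to $\C$ with one pole, at $w=1$, which is simple and has residue $1$~\cite[Chapter~XIII]{WW}. For $h\in\N$ and $c\geq0$, the same is then true, with residue $1/h$, of
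\begin{equation}\label{eq:hurwitz}
 \sum_{k\in h\N}(k+c)^{-w}=h^{-w}\zeta(w,1+c/h).
\end{equation}
We shall take $h=1$, except for projective spaces, where $h=2$. With $H_i=\sum_{l=1}^{i}1/l$ and $H_0=0$, put
\[
 \sigma_i=1+\frac13+\dots+\frac{1}{2i-1}=H_{2i-1}-\frac{H_{i-1}}{2}.
\]

\begin{lemma}\label{lem:square}
Let $d=2a\geq0$ and $h\in\N$, and let $P$ be a polynomial, with $P(x-a)=\sum_rq_rx^r$. Then
\[
 Z(z)=\sum_{k\in h\N}\frac{P(k)}{\left(k(k+d)\right)^{z}}\quad\text{and}\quad
 L(z)=\sum_{k\in h\N}P(k)\left[k^{-z}+(k+d)^{-z}\right]
\]
continue meromorphically to $\re z>-\frac12$, are holomorphic at $0$, and satisfy
\[
 Z'(0)=L'(0)-\frac1h\sum_{i\geq1}q_{2i-1}\,\frac{a^{2i}\sigma_i}{i}.
\]
\end{lemma}

\begin{proof}
Writing $P$ in powers of $k$ and of $k+d$, we see from~\eqref{eq:hurwitz} that $L$ is meromorphic on $\C$, with poles at positive integers only. Set $x=k+a$, so that
\[
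 k^{-z}-(k+d)^{-z}=z\,x^{-z}g(z,a/x),\qquad g(z,y)=\int_{-y}^{y}(1+u)^{-z-1}\,{\rm d}u .
\]
Squaring, multiplying by $P(k)$ and summing, we obtain for large $\re z$
\begin{equation}\label{eq:square}
 L(2z)-2Z(z)=z^2F(z),\qquad F(z)=\sum_{k\in h\N}x^{-2z}P(x-a)\,g(z,a/x)^2 .
\end{equation}
The function $g$ is holomorphic on $\C\times\{|y|<1\}$, and $0\leq a/x\leq a/(a+1)<1$. Taylor's formula in $y$ therefore gives
\[
 P(x-a)\,g(z,a/x)^2=\sum_{r=-1}^{\deg P}b_r(z)x^r+O(x^{-2}),
\]
locally uniformly in $z$, with entire coefficients $b_r$. The remainder contributes to $F$ a series of entire functions which converges locally uniformly for $\re z>-\frac12$. By~\eqref{eq:hurwitz}, the term in $x^r$ contributes a meromorphic function whose only possible pole is at $2z=r+1$. Thus $F$ continues meromorphically to $\re z>-\frac12$, and $F(z)=b_{-1}(0)/(2hz)+O(1)$ near $0$. Now~\eqref{eq:square} continues $Z$, shows that it is holomorphic at $0$, and gives
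\[
 Z'(0)=L'(0)-\frac{b_{-1}(0)}{4h}.
\]
Finally, $g(0,y)=\log\frac{1+y}{1-y}$ and $\frac{1}{j(2i-j)}=\frac{1}{2i}\bigl(\frac1j+\frac{1}{2i-j}\bigr)$, so that
\[
 g(0,y)^2=4\left(y+\frac{y^3}{3}+\frac{y^5}{5}+\cdots\right)^2=4\sum_{i\geq1}\frac{\sigma_i}{i}\,y^{2i}.
\]
The coefficient of $x^{-1}$ in $P(x-a)\,g(0,a/x)^2$ is then $b_{-1}(0)=4\sum_{i}q_{2i-1}a^{2i}\sigma_i/i$.
\end{proof}

\subsection{Obtaining the determinant}

To state the results in the form given in~\cite{CF}, we use the normalized central factorial numbers of that paper,
\[
 \bar u(n,i)=\frac{2\,t(2n,2i)}{(2n)!},\qquad \bar v(n,i)=\frac{4^{1-i}\,t(2n-1,2i-1)}{(2n-1)!},
\]
and the abbreviation
\[
 R_n=\sum_{i=1}^{n}\bar v(n,i)\frac{(2n-1)^{2i}}{2i}\left(H_{2i-1}-\frac{H_{i-1}}{2}\right).
\]

\begin{thm}[{\cite[Theorems~2.7 and~2.8]{CF}}]\label{thm:spheres}
For every $n\in\N$,
\begin{align*}
 \zeta_{\sn{2n+1}}'(0)&=\frac{2}{(2n)!}\sum_{k=1}^{n}\left[s(2n,2k)+s(2n+1,2k+1)\right]\zeta'(-2k)+\log\frac{n}{\pi},\\
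 \zeta_{\sn{2n}}'(0)&=\frac{2}{(2n-1)!}\sum_{k=1}^{n}\left[s(2n-1,2k-1)+s(2n,2k)\right]\zeta'(1-2k)\\
 &\qquad+\log(2n-1)-R_n .
\end{align*}
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:square} with $P=m$ and $h=1$. By~\eqref{eq:forms} and~\eqref{eq:values},
\[
 L(z)=\sum_{j\geq1}(-1)^dp(-j)j^{-z}+\sum_{j>d}p(j)j^{-z}=2\sum_{d-r\text{ even}}c_r\,\zeta(z-r)-d^{-z}
\]
and $q_r=2t(d,r)/d!$. Hence, for all $d\geq1$,
\[
 \zeta_{\sn{d+1}}'(0)=2\sum_{d-r\text{ even}}c_r\,\zeta'(-r)+\log d-\frac{2}{d!}\sum_{i\geq1}t(d,2i-1)\frac{a^{2i}\sigma_i}{i}.
\]
If $d=2n-1$, then $a^{2i}=4^{-i}(2n-1)^{2i}$ and the last term is $-R_n$. If $d=2n$, the last term vanishes by parity, and the term with $r=0$, which is $2\zeta'(0)=-\log(2\pi)$, combines with $\log d$ to give $\log(n/\pi)$.
\end{proof}

For example, $d=3$ gives $p(j)=\frac16(2j^3-9j^2+13j-6)$ and
\[
 \zeta_{\sn{4}}'(0)=\tfrac23\zeta'(-3)+\tfrac{13}{3}\zeta'(-1)+\log3-\tfrac{15}{16},
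\]
in agreement with~\cite[Corollary~2.9]{CF}.

\begin{remark}
We did not need the zeta function of the shifted eigenvalues $(k+a)^2$, found in~\cite[Theorem~2.4]{CF} by solving a recursion, but it too follows from~\eqref{eq:forms} and~\eqref{eq:values}. Summing $m(x-a)x^{-2z}$ over all positive $x\in a+\mathbb{Z}$ yields
\[
 \sum_{k\geq1}\frac{m(k)}{(k+a)^{2z}}=\frac{2}{d!}\sum_rt(d,r)\,\zeta(2z-r,b)-a^{-2z},
\]
with $b=1$ for even $d$ and $b=\frac12$ for odd $d$.
\end{remark}

\subsection{Comparison with the proofs in the literature}

The proof in~\cite{CF} passes from the shifted eigenvalues to the original ones by a relation of Voros~\cite{Voros}. This brings in the finite parts of the shifted zeta function at its poles, and an infinite series of its values. The series is summed with two identities for Hurwitz zeta functions, in a separate computation for each parity.

The most economical earlier arguments known to us are of two kinds. The first, due to Dowker~\cite{Dow1,Dow2} and comparable to that of Quine and Choi~\cite{QC}, is set out for general sequences in~\cite[Sections~3, 7 and~8]{DK}. One expands $Z$ in powers of $a^2$ and differentiates, which again produces finite parts and an infinite series of zeta values. One then proves Voros's relation and applies it to both shifts $\pm a$. When the three formulae are combined, the series, the finite parts and the determinant of the sequence $k+a$ all cancel, and $\sigma_i$ is assembled from harmonic numbers of different origin. None of the cancelling quantities appears in our proof: because of the factor $z^2$ in~\eqref{eq:square}, the residue of $F$ is all that has to be computed. The evaluation of $L$, on the other hand, is a direct form of the reduction of Barnes zeta functions to $\zeta$ used in~\cite{Dow2}.

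The second kind of argument~\cite{CEZ} reaches the same residue by quoting Wodzicki's formula for commuting elliptic pseudodifferential operators on a closed manifold (see~\cite{CFM} for the statement and~\cite{Ok} for a proof). There the analytic work is contained in the quoted theorem. Identity~\eqref{eq:square} takes its place, and applies equally when there is a boundary.

\section{Application to other manifolds}\label{sec:other}

\subsection{Hemispheres}

For $d\geq0$ the Dirichlet eigenvalues of the hemisphere $\snh{d+1}$ are $k(k+d)$, $k\in\N$, with multiplicities $\binom{k+d-1}{d}$~\cite{BB}.

\begin{thm}[{\cite[Theorem~3.2]{CF}}]
For every $n\in\N$,
\begin{align*}
 \zeta_{\snh{2n-1}}'(0)&=\frac{1}{(2n-2)!}\sum_{k=0}^{2n-2}\left[s(2n-1,k+1)+(-1)^ks(2n-2,k)\right]\zeta'(-k)\\
 &\qquad+\sum_{i=1}^{n-1}\bar u(n-1,i)\frac{(n-1)^{2i+1}}{2i}\left(H_{2i-1}-\frac{H_{i-1}}{2}\right),\\
 \zeta_{\snh{2n}}'(0)&=\frac{1}{(2n-1)!}\sum_{k=0}^{2n-1}\left[s(2n,k+1)-(-1)^ks(2n-1,k)\right]\zeta'(-k)-\frac{R_n}{2}.
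\end{align*}
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:square} with $P(k)=\binom{k+d-1}{d}=(-1)^d\binom{-k}{d}$ and $h=1$. As $\binom{j-1}{d}=0$ for $j=1,\dots,d$,
\begin{align*}
 L(z)&=\sum_{j\geq1}\left[\binom{j-1}{d}+(-1)^d\binom{-j}{d}\right]j^{-z}\\
 &=\frac{1}{d!}\sum_{r=0}^{d}\left[s(d+1,r+1)+(-1)^{d+r}s(d,r)\right]\zeta(z-r),
\end{align*}
so $L'(0)$ is the sum over $k$ in each formula. Moreover, $d!\,P(x-a)=(1-a/x)\sum_rt(d,r)x^r$, whence
\[
 q_{2i-1}=\frac{t(d,2i-1)-a\,t(d,2i)}{d!}.
\]
For $d=2n-2$ this is $-\frac12(n-1)\bar u(n-1,i)$, and for $d=2n-1$ it is half the corresponding coefficient for the sphere. This gives the remaining terms.
\end{proof}

\subsection{Real projective spaces}

For $d\geq1$ the positive eigenvalues of $\rp{d+1}$ are $k(k+d)$, $k\in2\N$, with multiplicities $m(k)$~\cite{BGM}. Let $\tau_k$ be $1$ for even $k$ and $0$ for odd $k$.

\begin{thm}[{\cite[Theorem~3.3]{CF}}]
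For $n\geq2$ and $n\geq1$, respectively,
\begin{align*}
 \zeta_{\rp{2n-1}}'(0)&=\frac{1}{(2n-2)!}\sum_{k=0}^{n-1}2^{2k+1}\left[s(2n-1,2k+1)+s(2n-2,2k)\right]\zeta'(-2k)\\
 &\qquad+\log(4n-4),\\
 \zeta_{\rp{2n}}'(0)&=\frac{1}{(2n-1)!}\sum_{k=0}^{2n-1}(1-2^{k+1}\tau_k)\left[s(2n,k+1)+s(2n-1,k)\right]\zeta'(-k)\\
 &\qquad+\log(4n-2)-\frac{R_n}{2}.
\end{align*}
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:square} with $P=m$ and $h=2$. Then $Z'(0)-L'(0)$ is half its value for the sphere, that is, $0$ for $d=2n-2$ and $-R_n/2$ for $d=2n-1$. By~\eqref{eq:forms} and~\eqref{eq:values}, with $j$ running over positive integers,
\begin{align*}
 L(z)&=\sum_{j\text{ even}}(-1)^dp(-j)j^{-z}+\sum_{j-d\text{ even}}p(j)j^{-z}-d^{-z}\\
 &=\sum_{r=0}^{d}\left[1-\tau_d+(-1)^d2^{r+1-z}\tau_r\right]c_r\,\zeta(z-r)-d^{-z},
\end{align*}
since the even $j$ contribute $2^{r-z}\zeta(z-r)$ to $\zeta(z-r)$ and the odd $j$ contribute the rest. Now $\zeta(0)=-\frac12$, $\zeta(-r)=0$ for even $r>0$, and $c_0=(-1)^d$. Differentiating the factors $2^{-z}$ at $0$ thus produces exactly $\log2$, and
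\[
 L'(0)=\sum_{r=0}^{d}\left[1-\tau_d+(-1)^d2^{r+1}\tau_r\right]c_r\,\zeta'(-r)+\log(2d).
\]
Setting $d=2n-2$ and $d=2n-1$ completes the proof.
\end{proof}

The first formula has no meaning for $n=1$. In that case $\rp{1}$ is a circle of length $\pi$, so $\zeta_{\rp{1}}(z)=2^{1-2z}\zeta(2z)$ and $\det(\rp{1})=\pi^2$.

\end{document}
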